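\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsfonts}

\title[Einstein metrics attached to standard quadruples]{A short proof of the Yan--Deng theorem on Einstein metrics attached to standard quadruples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
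\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
Z. Yan and S. Deng proved that the standard quadruples $(G,L,K,H)$ in their tables give invariant Einstein metrics on $G/H$ beyond those obtained from a single Riemannian submersion, apart from three exceptional cases. We give a short proof of this theorem. The Einstein equations factor before any variable is eliminated, and one inequality for the pair $(G,L)$ then settles 23 of the 29 types. The exceptions come from two explicit numerical conditions. The proof also shows that the new metric is unique in its family, and that it does not exist in the exceptional cases.

\medskip
\textbf{Mathematics Subject Classification (2020)}: 53C25, 53C30.

\medskip
\textbf{Key words}: Einstein metrics, standard quadruples, Casimir operators, naturally reductive metrics
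\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric is Einstein if its Ricci tensor is a constant multiple of the metric. Many compact examples are homogeneous; see \cite{besse} for background. Let $G$ be a compact connected semisimple Lie group, and let $B$ be the negative of the Killing form of its Lie algebra $\fg$. The metric induced by $B$ on a coset space $G/H$ is called standard. For simple $G$, M. Wang and W. Ziller \cite{wz85} determined when this metric is Einstein. Further Einstein metrics can often be obtained by rescaling the fibres of a homogeneous fibration, as in \cite{jensen,dz79,wz85}.

Z. Yan and S. Deng \cite{yd-triples,yd} rescaled along two fibrations at once. A chain of closed subgroups $H\subset K\subset L\subset G$ determines $B$-orthogonal decompositions
\[
\fk=\fh+\fn,\qquad \fl=\fk+\fu,\qquad \fg=\fl+\fp,
\]
and hence a family of invariant metrics on $G/H$,
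\[
g_{(x,y)}=B|_{\fn}+xB|_{\fu}+yB|_{\fp},\qquad x,y>0.
\]
The lines $x=y$ and $x=1$ belong to the submersions $G/H\to G/K$ and $G/H\to G/L$, so the problem is to find Einstein metrics off these lines. Yan and Deng studied it for standard quadruples (Definition \ref{def}), and they extracted from \cite{wz85} the list reproduced in Tables A and B.

The purpose of this paper is to give a simpler proof of their main existence theorem \cite[Theorem 1.2]{yd}, in the following precise form.

\begin{thm}\label{main}
Let $(G,L,K,H)$ be a standard quadruple from Table A or Table B. Exactly three of the metrics $g_{(x,y)}$ with $x=1$ or $x=y$ are Einstein. There is exactly one Einstein metric $g_{(x,y)}$ with $x\neq1$ and $x\neq y$, except in the following cases, where there is none:
\begin{enumerate}
\item Type A.4 with $n_1=9m+1$, $n_2=n_3=2$, $k=2m$ for an integer $m\geq1$;
\item Type A.5;
\item Type B.3 with $n_1=n_2=2$, $k=1$.
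\end{enumerate}
\end{thm}

The proof in \cite{yd}, the only one known to us, eliminates $y$ by squaring. This gives an equation of degree six, from which a cubic factor is extracted. A root of the cubic must then be shown to differ from two known values. This is done in two appendices, which compute two quantities $\omega_1,\omega_2$ type by type and evaluate the cubic when one of them is negative.

We keep the framework of \cite{yd}, and we also obtain existence from a cubic. Three observations remove most of the computation. First, both differences of consecutive Ricci eigenvalues factor (Proposition \ref{factor}), so the known metrics split off at the start and neither square roots nor the sextic appear. Second, the remaining system depends only on three dimensions and one further number, and eliminating that number shows exactly when a solution lies on one of the two lines (Proposition \ref{system}). Third, for most types nothing about $K$ or $H$ has to be computed, because of the following criterion. In it $G$ need not be simple, $c_1$ is the ratio of the Killing forms of $\fl$ and $\fg$, and $l_\fp$ is the Casimir constant of $\fl$ on $\fp$.

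\begin{thm}\label{criterion}
A standard quadruple with $c_1\leq l_\fp$ has exactly one Einstein metric $g_{(x,y)}$ with $x\neq1$ and $x\neq y$. This metric satisfies $1<x<y$.
\end{thm}

This leaves only the symplectic types, which can be treated together, and four isolated quadruples.

\medskip
\begin{center}
Table A: The quadruples of \cite{yd} with $H\neq\{e\}$ (all $n_i\geq2$)

\smallskip
{\footnotesize
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Type & $\fg$ & $\fl$ & $\fk$ & $\fh$ & \\
\hline
1 & $\su(n_1n_2n_3k)$ & $\mathfrak{s}(n_1\fu(n_2n_3k))$ & $\mathfrak{s}(n_1n_2\fu(n_3k))$ & $\mathfrak{s}(n_1n_2n_3\fu(k))$ & $k\geq1$\\
2 & $\so(n_1n_2n_3k)$ & $n_1\so(n_2n_3k)$ & $n_1n_2\so(n_3k)$ & $n_1n_2n_3\so(k)$ & $k\geq2$\\
3 & $\so(n_1n_2k)$ & $n_1\so(n_2k)$ & $n_1n_2\so(k)$ & $\bigoplus\fh_i$ & $k\geq3$\\
4 & $\fsp(n_1n_2n_3k)$ & $n_1\fsp(n_2n_3k)$ & $n_1n_2\fsp(n_3k)$ & $n_1n_2n_3\fsp(k)$ & $k\geq1$\\
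5 & $\fe_6$ & $\so(10)\oplus\R$ & $\so(8)\oplus\R^2$ & $\R^6$ & \\
6 & $\fe_7$ & $\so(12)\oplus\su(2)$ & $\so(8)\oplus3\su(2)$ & $7\su(2)$ & \\
7 & $\fe_8$ & $\so(16)$ & $2\so(8)$ & $\R^8$ & \\
8 & $\fe_8$ & $\so(16)$ & $8\su(2)$ & $\R^8$ & \\
9 & $\fe_8$ & $2\so(8)$ & $8\su(2)$ & $\R^8$ & \\
10 & $\fe_8$ & $\so(16)$ & $2\so(8)$ & $8\su(2)$ & \\
11 & $\fe_8$ & $\so(16)$ & $2\so(8)$ & $2\su(3)$ & \\
\hline
\end{tabular}}
\end{center}

\medskip
\begin{center}
Table B: The quadruples of \cite{yd} with $H=\{e\}$ (all $n,n_i\geq2$)

\smallskip
{\footnotesize
\begin{tabular}{|c|c|c|c|c|}
\hline
Type & $\fg$ & $\fl$ & $\fk$ & \\
\hline
1 & $\so(n_1n_2k)$ & $n_1\so(n_2k)$ & $n_1n_2\so(k)$ & $k\geq3$\\
2 & $\so(nk)$ & $n\so(k)$ & $\bigoplus\fh_i$ & $k\geq3$\\
3 & $\fsp(n_1n_2k)$ & $n_1\fsp(n_2k)$ & $n_1n_2\fsp(k)$ & $k\geq1$\\
4 & $\so(8)$ & $\so(7)$ & $\mathrm{Lie}(G_2)$ & \\
5 & $\mathfrak{f}_4$ & $\so(9)$ & $\so(8)$ & \\
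6 & $\fe_6$ & $3\su(3)$ & $3\so(3)$ & \\
7 & $\fe_7$ & $\su(8)$ & $\so(8)$ & \\
8--12 & $\fe_8$ & $\so(16)$ & $2\so(8)$; $\so(9)$; $8\su(2)$; $2\so(5)$; $2\su(3)$ & \\
13, 14 & $\fe_8$ & $\su(9)$ & $\so(9)$; $2\su(3)$ & \\
15, 16 & $\fe_8$ & $2\so(8)$ & $8\su(2)$; $2\su(3)$ & \\
17 & $\fe_8$ & $2\su(5)$ & $2\so(5)$ & \\
18 & $\fe_8$ & $4\su(3)$ & $4\so(3)$ & \\
\hline
\end{tabular}}
\end{center}

\begin{rem}
The symbol $n\fq$ stands for the direct sum of $n$ copies of $\fq$. In the infinite families the embeddings are block diagonal, and $\bigoplus\fh_i$ acts by the isotropy representation of a suitable product of symmetric spaces. As in \cite{yd}, it is part of the hypothesis of Theorem \ref{main} that the quadruple is standard. The completeness of the tables is a separate statement \cite[Theorem 1.1]{yd}, which we neither use nor reprove.
\end{rem}

Section 2 states the classical results that we use. Section 3 derives the relations among the constants of a quadruple, and Section 4 computes and factors the Einstein equations. The theorems are proved in Section 5, which also treats the non-standard quadruples of \cite[Theorem 5.2]{yd}.

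\section{Standard metrics and naturally reductive metrics}

In this section we recall three known results. Let $\fm$ be the $B$-orthogonal complement of $\fh$ in $\fg$. For an invariant metric $\langle\,,\rangle$ on $G/H$ and an orthonormal basis $\{X_i\}$ of $\fm$, the Ricci tensor is \cite[(7.38)]{besse}
\begin{equation}\label{besse}
\begin{split}
\Ric(X,Y)={}&\frac12B(X,Y)-\frac12\sum_i\langle[X,X_i]_\fm,[Y,X_i]_\fm\rangle\\
&+\frac14\sum_{i,j}\langle[X_i,X_j]_\fm,X\rangle\langle[X_i,X_j]_\fm,Y\rangle .
\end{split}
\end{equation}

The Casimir operator of a subspace of $\fg$ is $-\sum_e\ad(e)^2$, where $e$ runs over a $B$-orthonormal basis of that subspace.

\begin{thm}[\cite{wz85}]\label{wz}
The standard metric on $G/H$ is Einstein precisely when the Casimir operator of $\fh$ is scalar on $\fm$.
\end{thm}

A homogeneous metric is naturally reductive if, for some transitive group of isometries and some reductive complement $\fm$, the trilinear form $\langle[X,Y]_\fm,Z\rangle$ on $\fm$ is alternating. The next result is needed only in Remark \ref{nonnat}.

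\begin{thm}[\cite{dz79}]\label{dz}
Every naturally reductive left invariant metric on a compact simple Lie group has the form $uB|_{\fq^\perp}+A_0+\sum_iu_iB|_{\fq_i}$. Here $\fq$ is a subalgebra, the $\fq_i$ are its simple ideals, and $A_0$ is an inner product on its centre.
\end{thm}

\section{The constants of a standard quadruple}

Let $H\subset K\subset L\subset G$ be closed subgroups with distinct Lie algebras. Write $B_\fq$ for the negative of the Killing form of a subalgebra $\fq$. Let $\bar\fl$ be the orthogonal complement in $\fl$ of the largest ideal of $\fl$ contained in $\fh$, and define $\bar\fk$ in the same way. These are ideals of $\fl$ and $\fk$ which contain $\fn+\fu$ and $\fn$, respectively.

\begin{defn}[\cite{yd}]\label{def}
The quadruple $(G,L,K,H)$ is \emph{basic} if the following hold:
\begin{enumerate}
\item $B_\fl=c_1B$ on $\bar\fl$ and $B_\fk=c_2B$ on $\bar\fk$, with constants $c_1,c_2>0$;
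\item the Casimir operator of $\fh$ acts on $\fn,\fu,\fp$ by scalars $h_\fn,h_\fu,h_\fp$, that of $\fk$ acts on $\fu,\fp$ by scalars $k_\fu,k_\fp$, and that of $\fl$ acts on $\fp$ by a scalar $l_\fp$.
\end{enumerate}
It is \emph{standard} if, in addition, $G/H$, $G/K$ and $G/L$ have Einstein standard metrics.
\end{defn}

In \cite{yd} the action on $G/H$ is also assumed effective, which we do not need. By Theorem \ref{wz}, a basic quadruple is standard exactly when $h_\fn=h_\fu=h_\fp$ and $k_\fu=k_\fp$.

It is convenient to number the summands. Put
\begin{gather*}
(\fm_0,\fm_1,\fm_2,\fm_3)=(\fh,\fn,\fu,\fp),\qquad d_i=\dim\fm_i,\\
(\gamma_1,\gamma_2,\gamma_3)=(c_2,c_1,1),\qquad (C_1,C_2,C_3)=(h_\fn,k_\fu,l_\fp).
\end{gather*}
For $i<r$ the Casimir operator of $\fm_i$ acts on $\fm_r$ by a scalar $\kappa_{ir}$, and $\sum_{i<r}\kappa_{ir}=C_r$. For $0\leq i,j\leq3$ define positive semidefinite forms $T_{ij}=T_{ji}$ on $\fm$ by
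\[
T_{ij}(X,Y)=\sum_{e,f}B([X,e],f)\,B([Y,e],f),
\]
where $e$ and $f$ run over $B$-orthonormal bases of $\fm_i$ and $\fm_j$. Their traces on the summands are the structure constants of Wang and Ziller \cite{wz86}.

\begin{lem}\label{T}
For a basic quadruple, $\fm_1,\fm_2,\fm_3$ are mutually orthogonal for every $T_{ij}$. On $\fm_r$, $r\geq1$, we have
\[
T_{ir}=T_{ri}=\kappa_{ir}B\quad(i<r),\qquad T_{rr}=(\gamma_r-2C_r)B,\qquad T_{ii}=(\gamma_i-\gamma_{i-1})B\quad(i>r),
\]
and all other $T_{ij}$ vanish.
\end{lem}

\begin{proof}
Each $\fm_0+\dots+\fm_n$ is a subalgebra. Hence the alternating form $B([\cdot,\cdot],\cdot)$ vanishes on $\fm_r\times\fm_i\times\fm_j$ unless the largest index occurs at least twice. Let $X\in\fm_q$ and $Y\in\fm_r$ with $1\leq q\leq r$. Evaluating the Killing form of $\fm_0+\dots+\fm_n$ gives
\begin{equation}\label{killing}
\sum_{i,j\leq n}T_{ij}(X,Y)=\gamma_nB(X,Y),\qquad r\leq n\leq3.
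\end{equation}
If $q<r$, only the terms $T_{ii}(X,Y)$ with $i\geq r$ can be nonzero, and \eqref{killing} shows successively that they vanish. If $q=r$, only the terms listed in the lemma can be nonzero. For $i<r$ we have $[\fm_i,\fm_r]\subset\fm_r$, so $T_{ir}(X,Y)=\sum_eB([X,e],[Y,e])=\kappa_{ir}B(X,Y)$. The other values now follow from \eqref{killing}.
\end{proof}

\begin{lem}\label{constants}
Consider a basic quadruple with $h_\fu=h_\fp$ and $k_\fu=k_\fp$, and put $\eps=(1-c_1)/d_3$. Then
\begin{gather}
\kappa_{12}=\kappa_{13}=k_\fp-h_\fp=\eps d_1,\qquad \kappa_{23}=l_\fp-k_\fp=c_1-c_2=\eps d_2,\label{eps}\\
2h_\fn\leq c_2,\qquad 2k_\fp\leq c_1,\qquad 2l_\fp\leq1.\label{ineq}
\end{gather}
If $G/L$ is symmetric, then $l_\fp=\frac12$. If $G$ is simple, then $\eps>0$.
\end{lem}

\begin{proof}
For $1\leq i<r$, the trace of $T_{ir}$ on $\fm_r$ equals the trace of $T_{rr}$ on $\fm_i$. Thus $d_r\kappa_{ir}=d_i(\gamma_r-\gamma_{r-1})$. For $r=3$ this gives $\kappa_{i3}=\eps d_i$. By hypothesis $\kappa_{12}=\kappa_{13}$, so the case $r=2$ gives $c_1-c_2=\eps d_2$.

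The inequalities \eqref{ineq} say that $T_{rr}\geq0$ on $\fm_r$, and $T_{33}=0$ on $\fp$ if $[\fp,\fp]\subset\fl$. Finally, $\eps=\kappa_{23}/d_2\geq0$. If $\eps=0$, then $\{X\in\fl:[X,\fp]=0\}$ is a proper ideal of $\fg$ containing $\fu$.
\end{proof}

In the situation of Lemma \ref{constants}, with $\eps>0$, we define positive numbers
\[
a=\frac{c_2+2h_\fp}{\eps},\qquad b_1=2d_1+d_2,\qquad b_2=2d_2+d_3.
\]
By \eqref{eps},
\begin{equation}\label{ab}
\eps a=c_2+2h_\fp,\qquad \eps(a+b_1)=c_1+2k_\fp,\qquad \eps(a+b_1+b_2)=1+2l_\fp.
\end{equation}

We now turn to the pairs $(\fg,\fl)$ in the tables.

\begin{prop}\label{pairs}
The inequality $c_1\leq l_\fp$ holds for all types other than A.4--A.6 and B.3--B.5.
\end{prop}

\begin{proof}
The trace on $\fp$ of the Casimir operator of $\fl$ is the trace of $B-B_\fl$ on $\fl$. So whenever $B_\fl=c_1B$ on $[\fl,\fl]$, we have
\begin{equation}\label{trace}
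d_3\,l_\fp=\dim\fl-c_1\dim[\fl,\fl].
\end{equation}
In the infinite families, $\fg$ is $\su(N)$, $\so(N)$ or $\fsp(N)$, and $\fl$ consists of diagonal blocks of a common size $M$. The usual formulas for the Killing forms give $c_1$, and \eqref{trace} gives $l_\fp$:
\begin{equation}\label{classical}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
\fg & \su(N) & \so(N) & \fsp(N)\\ \hline
d_3 & N(N-M) & \frac12N(N-M) & 2N(N-M)\\
c_1 & \frac MN & \frac{M-2}{N-2} & \frac{M+1}{N+1}\\
l_\fp & \frac MN & \frac{M-1}{N-2} & \frac{2M+1}{2(N+1)}
\end{array}
\end{equation}
This settles Types A.1--A.3, B.1 and B.2.

In Types A.7--A.11 and B.6--B.18, all roots of $\fg$ have the same length, and $\fl$ is semisimple of full rank $\rho$. Also $\bar\fl=\fl$, since every simple ideal of $\fl$ has larger dimension than $\fh$. On a Cartan subalgebra of $\fl$, each of the two Killing forms is the sum of the squares of its roots. Taking traces shows that $c_1$ is the ratio of the numbers of roots. With \eqref{trace} we obtain
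\[
c_1=\frac{\dim\fl-\rho}{\dim\fg-\rho}<\frac{\dim\fl}{\dim\fg-\rho}=l_\fp.\qedhere
\]
\end{proof}

\section{Ricci curvature and the Einstein equations}

In this section the quadruple is basic, with $h_\fu=h_\fp$, $k_\fu=k_\fp$ and $\eps>0$. We put $\mu=2(h_\fp-h_\fn)/\eps$, so that $\mu=0$ for a standard quadruple. We normalize the metric on the middle summand:
\[
\tfrac1x\,g_{(x,y)}=sB|_\fn+B|_\fu+tB|_\fp,\qquad s=\frac1x,\quad t=\frac yx.
\]
The conditions $x\neq1$ and $x\neq y$ become $s\neq1$ and $t\neq1$. The following lemma is \cite[Lemma 4.3]{yd} in our variables; see \cite{ps,araujo} for related formulas.

\begin{lem}\label{ricci}
The Ricci operator of this metric acts on $\fm_r$ by the scalar $\frac\eps4R_r$, where
\begin{align*}
R_1&=\frac{a-\mu}{s}+d_2s+\frac{d_3s}{t^2},\\
R_2&=a+b_1-2d_1s+\frac{d_3}{t^2},\\
R_3&=\frac{a+b_1+b_2}{t}-\frac{2d_1s+2d_2}{t^2}.
\end{align*}
\end{lem}

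\begin{proof}
Write $(x_1,x_2,x_3)=(s,1,t)$. On $\fm_q\times\fm_r$, formula \eqref{besse} reads
\[
4\,\Ric=2B+\sum_{i,j\geq1}\frac{x_qx_r-x_i^2-x_j^2}{x_ix_j}\,T_{ij}.
\]
By Lemma \ref{T} this vanishes for $q\neq r$. On $\fm_r$ we have $B=2\kappa_{0r}B+\sum_{i,j\geq1}T_{ij}$, so the same lemma gives
\begin{align*}
4\,\Ric&=4\kappa_{0r}B+\sum_{i,j\geq1}\frac{x_r^2-(x_i-x_j)^2}{x_ix_j}\,T_{ij}\\
&=\Big(\gamma_r+2C_r-2\sum_{0<i<r}\kappa_{ir}\frac{x_i}{x_r}+\sum_{i>r}(\gamma_i-\gamma_{i-1})\frac{x_r^2}{x_i^2}\Big)B.
\end{align*}
Divide by $\eps x_r$ and use \eqref{eps} and \eqref{ab}.
\end{proof}

The metric is Einstein exactly when $R_1=R_2=R_3$.

\begin{prop}\label{factor}
We have
\[
R_1-R_2=(1-s)F_1-\frac\mu s,\qquad R_2-R_3=\frac{t-1}{t^2}\,F_2,
\]
where
\[
F_1=\frac as-b_1-\frac{d_3}{t^2},\qquad F_2=(a+b_1)t-b_2-2d_1s(1+t).
\]
\end{prop}

\begin{proof}
By Lemma \ref{ricci} and the definitions of $b_1$ and $b_2$,
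\begin{align*}
R_1-R_2&=a\Big(\frac1s-1\Big)-\Big(b_1+\frac{d_3}{t^2}\Big)(1-s)-\frac\mu s,\\
R_2-R_3&=(a+b_1)\Big(1-\frac1t\Big)-b_2\Big(\frac1t-\frac1{t^2}\Big)-2d_1s\Big(1-\frac1{t^2}\Big).\qedhere
\end{align*}
\end{proof}

\section{Einstein metrics attached to standard quadruples}

Consider a standard quadruple with $\eps>0$. By Proposition \ref{factor}, the Einstein metrics on the lines $s=1$ and $t=1$ are
\begin{equation}\label{old}
(s,t)=(1,1),\qquad\Big(\frac a{b_1+d_3},\,1\Big),\qquad\Big(1,\,\frac{b_1+d_2+d_3}{a+d_2}\Big).
\end{equation}
They are distinct unless $a-b_1=d_3$. Off these lines, the Einstein condition is $F_1=F_2=0$.

\begin{prop}\label{system}
The system $F_1=F_2=0$, $s,t>0$, has the following properties.
\begin{enumerate}
\item It has a solution.
\item It has a solution with $s=1$ or $t=1$ if and only if $a-b_1=d_3$, or
\begin{equation}\label{D1}
2d_1=d_2+d_3,
\end{equation}
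or
\begin{equation}\label{D2}
(a-b_1)d_3=4(d_1+d_2)^2.
\end{equation}
\item If $a\leq2\min(b_1,b_2)$, then the solution is unique.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The equation $F_1=0$ says that $s=at^2/(b_1t^2+d_3)$. With this value, $F_2=0$ becomes
\[
(b_1^2+ad_2)t^3-(b_1b_2+2ad_1)t^2+(a+b_1)d_3t-b_2d_3=0.
\]
The signs of the coefficients alternate, so every real root of this cubic is positive. There is at least one.

(2) The combination
\[
F_2-stF_1=b_1t-b_2+s\Big(d_2t-2d_1+\frac{d_3}t\Big)
\]
does not contain $a$. On the two lines it equals
\[
(s-1)(d_2+d_3-2d_1)\quad\text{if }t=1,\qquad (t-1)\Big(2d_1+2d_2-\frac{d_3}t\Big)\quad\text{if }s=1.
\]
Its zeros on the lines are therefore the point $(1,1)$, the point $(1,d_3/(2d_1+2d_2))$, and, if \eqref{D1} holds, the whole line $t=1$. At the first point $F_1=0$ means $a-b_1=d_3$. At the second it means \eqref{D2}. On the line $t=1$ the function $F_1$ always has a zero.

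(3) If the cubic has two distinct real roots, then all its roots $t_1,t_2,t_3$ are real, hence positive. The Cauchy--Schwarz inequality and $2d_1<b_1$ give
\[
9\leq\sum_it_i\cdot\sum_i\frac1{t_i}=\frac{b_1b_2+2ad_1}{b_1^2+ad_2}\cdot\frac{a+b_1}{b_2}<\Big(1+\frac a{b_1}\Big)\Big(1+\frac a{b_2}\Big)\leq9,
\]
a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{criterion}}]
Since $c_1\leq l_\fp\leq\frac12$, we have $\eps>0$. By \eqref{eps}, $k_\fp-c_2=l_\fp-c_1\geq0$. Together with \eqref{ineq} this yields
\[
2(c_2+2h_\fp)\leq4c_2\leq4k_\fp\leq c_1+2k_\fp,\qquad
2(c_1+2k_\fp)\leq4c_1\leq4l_\fp\leq1+2l_\fp.
\]
By \eqref{ab}, these inequalities say that
\begin{equation}\label{omega}
a\leq b_1,\qquad a+b_1\leq b_2.
\end{equation}
By Proposition \ref{system}, the system $F_1=F_2=0$ has a unique positive solution. For this solution, $F_1=0$ gives $s<a/b_1\leq1$, and $F_2=0$ gives $t>b_2/(a+b_1)\geq1$. Thus $1<x<y$.
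\end{proof}

The inequalities \eqref{omega} are equivalent to the conditions $\omega_2\geq0$ and $\omega_1\geq0$, which were introduced and checked type by type in \cite[Proposition 5.1]{yd}.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
For the types covered by Proposition \ref{pairs}, Theorem \ref{criterion} applies, and the metrics \eqref{old} are distinct because $a\leq b_1$.

For the other six types we show that $a\leq2\min(b_1,b_2)$ and $a-b_1\neq d_3$. The metrics \eqref{old} are then distinct. By Proposition \ref{system}, there is no further Einstein metric if \eqref{D1} or \eqref{D2} holds, and exactly one otherwise.

\medskip
\noindent\textbf{Case 1.} \emph{Types A.4 and B.3.}
Let $N_0,N_1,N_2,N_3$ be the block sizes of $\fh,\fk,\fl,\fg$, where we put $N_0=-\frac12$ if $\fh=0$. The four algebras have dimensions $N_3(2N_i+1)$, and $N_i\geq2N_{i-1}$. By \eqref{ab} and \eqref{classical},
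\[
a+b_1+b_2=2N_3(N_3+2N_2+2).
\]
All the conditions are homogeneous in $a,d_1,d_2,d_3$, so we may divide these numbers by $2N_3$. Then $d_i=N_i-N_{i-1}$ and
\[
b_1=N_2+N_1-2N_0,\qquad b_2=N_3+N_2-2N_1,\qquad a=N_1+2N_0+2.
\]
In particular $a\leq4N_1\leq2N_2\leq2\min(b_1,b_2)$.

Condition \eqref{D1} reads $N_3-3N_1=-2N_0$. The left side is at least $N_1\geq1$, and the right side is at most $1$. So it holds exactly when $N_0=-\frac12$, $N_1=1$, $N_3=4$. This is exception (3).

Next, $a-b_1=2+4N_0-N_2$ is positive only in Type A.4 with $n_2=n_3=2$. There
\[
a-b_1=2,\qquad d_1+d_2=3k,\qquad d_3=4(n_1-1)k>2.
\]
So $a-b_1\neq d_3$ in all cases, and \eqref{D2} becomes $2(n_1-1)=9k$. This is exception (1).

\medskip
\noindent\textbf{Case 2.} \emph{Types A.5, A.6, B.4 and B.5.}
Here $G/L$ is symmetric, so \eqref{ab} gives $a+b_1+b_2=2d_3/(1-c_1)$. The algebra $\bar\fl$ is $\so(10)$, $\so(12)$, $\so(7)$ or $\so(9)$, respectively. It has Dynkin index one in $\fg$, so $c_1$ is the ratio of the dual Coxeter numbers. We obtain:
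\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Type & $(d_1,d_2,d_3)$ & $c_1$ & $b_1$ & $b_2$ & $a$\\
\hline
A.5 & $(24,16,32)$ & $8/12$ & 64 & 64 & 64\\
A.6 & $(16,32,64)$ & $10/18$ & 64 & 128 & 96\\
B.4 & $(14,7,7)$ & $5/6$ & 35 & 21 & 28\\
B.5 & $(28,8,16)$ & $7/9$ & 64 & 32 & 48\\
\hline
\end{tabular}
\end{center}
In every row $a\leq2\min(b_1,b_2)$, $a-b_1\neq d_3$, and \eqref{D2} fails. Condition \eqref{D1} holds only for Type A.5. This is exception (2), and the proof is complete.
\end{proof}

\begin{rem}\label{nonnat}
As noted in \cite{yd}, the new metrics obtained from Table B are not naturally reductive. Indeed, for a metric as in Theorem \ref{dz}, at most one eigenspace relative to $B$ fails to be a subalgebra. If $x\neq1$ and $x\neq y$, then $\fu$ is an eigenspace of $g_{(x,y)}$, and it is not a subalgebra because $\kappa_{12}>0$. The eigenspace containing $\fp$ is not a subalgebra either, because $\kappa_{23}>0$.

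The exceptions in Theorem \ref{main} concern only the family $g_{(x,y)}$. In case (3), H. Chen and Z. Chen \cite{cc} obtained non-naturally reductive Einstein metrics on $\mathrm{Sp}(4)$ outside this family.
\end{rem}

Finally, \cite[Theorem 5.2]{yd} combines the existence statement of Theorem \ref{main} with one for certain non-standard quadruples. That part also follows from Proposition \ref{factor}.

\begin{thm}\label{nonstandard}
A basic quadruple with $h_\fn<h_\fu=h_\fp$, $k_\fu=k_\fp$ and $c_1<1$ has an Einstein metric $g_{(x,y)}$ with $x\neq1$ and $x\neq y$.
\end{thm}

\begin{proof}
Here $0<\mu<a$. We have $F_2=0$, and so $R_2=R_3$, along the curve
\[
t(s)=\frac{b_2+2d_1s}{a+b_1-2d_1s},\qquad 0<s<s_*=\frac{a+b_1}{2d_1}.
\]
Note that $s_*>1$. On this curve $R_1-R_2$ tends to $+\infty$ as $s\to0$, and it equals $-\mu$ at $s=1$. It is positive near $s_*$, since $R_1>d_2s$ while $R_2\to0$ as $s\to s_*$. Hence it has a zero on each side of $s=1$. As $t(s)$ is strictly increasing, $t\neq1$ at one of these two zeros.
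\end{proof}

\begin{rem}
The hypothesis $c_1<1$ is automatic for simple $G$, by Lemma \ref{constants}. It is used tacitly in \cite{yd}, in the equivalent form $k_\fp>h_\fp$, and it cannot be dropped. For example, take $G/H=\mathrm{SU}(2)\times S^2\times S^2$, with $\fn,\fu,\fp$ tangent to the three factors. The other hypotheses hold, but the Einstein condition forces $x=y$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{araujo} F. Ara\'ujo, \emph{Some Einstein homogeneous Riemannian fibrations}, arXiv:0907.0228.

\bibitem{besse} A. L. Besse, \emph{Einstein Manifolds}, Springer, Berlin, 1987.

\bibitem{cc} H. Chen and Z. Chen, \emph{Notes on ``Einstein metrics on compact simple Lie groups attached to standard triples''}, arXiv:1701.01713.

\bibitem{dz79} J. E. D'Atri and W. Ziller, \emph{Naturally reductive metrics and Einstein metrics on compact Lie groups}, Mem. Amer. Math. Soc. \textbf{18} (1979), no. 215.

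\bibitem{jensen} G. R. Jensen, \emph{Einstein metrics on principal fibre bundles}, J. Differential Geom. \textbf{8} (1973), 599--614.

\bibitem{ps} J.-S. Park and Y. Sakane, \emph{Invariant Einstein metrics on certain homogeneous spaces}, Tokyo J. Math. \textbf{20} (1997), 51--61.

\bibitem{wz85} M. Wang and W. Ziller, \emph{On normal homogeneous Einstein manifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 563--633.

\bibitem{wz86} M. Wang and W. Ziller, \emph{Existence and non-existence of homogeneous Einstein metrics}, Invent. Math. \textbf{84} (1986), 177--194.

\bibitem{yd-triples} Z. Yan and S. Deng, \emph{Einstein metrics on compact simple Lie groups attached to standard triples}, Trans. Amer. Math. Soc. \textbf{369} (2017), 8587--8605.

\bibitem{yd} Z. Yan and S. Deng, \emph{Non-naturally reductive Einstein metrics on normal homogeneous Einstein manifolds}, arXiv:1703.09545.

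\end{thebibliography}

\end{document}
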